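\documentclass[journal,12pt,onecolumn,draftclsnofoot]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,bm,cite}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newcommand{\E}{\mathrm{E}}
\newcommand{\sa}{\mathsf{a}}
\newcommand{\sbb}{\mathsf{b}}
\newcommand{\scc}{\mathsf{c}}
\newcommand{\su}{\mathsf{u}}
\newcommand{\sff}{\mathsf{f}}
\newcommand{\sx}{\mathsf{x}}
\newcommand{\sy}{\mathsf{y}}
\newcommand{\sG}{\mathsf{G}}
\newcommand{\vv}{\bm{v}}
\newcommand{\ww}{\bm{w}}
\newcommand{\vc}{\circledast}
\newcommand{\cc}{\boxtimes}
\newcommand{\Hb}{H_{\mathrm{b}}}

\begin{document}

\title{Irregular LDPC Codes Achieve the Multiple Access Capacity Region under Low-cost Gaussian Approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Wang, Liang, Ping and ten Brink showed that interleave-division multiple access (IDMA), with a detector based on the Gaussian approximation (GA), achieves capacity along every decoding path. They assumed that the exchanged messages are Gaussian, that the decoders are optimal, and that the codes are matched to the path. We remove all three assumptions. Each user employs one uncoupled irregular low-density parity-check (LDPC) code, repetition, a uniform interleaver and equal-power QPSK layers. The receiver runs GA detection and belief propagation with the flooding schedule. This system achieves every path and the entire capacity region, with one or several antennas, without time sharing or rate splitting. The main tool is an explicit pair of degree distributions that matches any monotone transfer function. Repetition can be dropped if messages may be delayed and an arbitrarily small bit error rate is tolerated. For fixed constellations, the matched ensembles achieve the whole constellation-constrained region under symbolwise a posteriori detection.
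\end{abstract}

\section{Introduction}

In a Gaussian multiple access channel (MAC) with $K$ users, successive interference cancellation (SIC) reaches the vertices of the capacity region. It reaches the rest of the dominant face with time sharing or rate splitting \cite{RU96}, in which case some users need several codes.

Interleave-division multiple access (IDMA) \cite{IDMA} aims at the same rates with one code per user. Its detector subtracts soft estimates of the interference and applies a Gaussian approximation (GA) to the remainder, at a cost per user that does not grow with $K$. Wang, Liang, Ping and ten Brink \cite{WLPB} describe the iteration by a path $\vv(t)$ of mean-square errors (MSEs) from $\bm1$ to $\bm0$. For received powers $\bm g=[g_1,\dots,g_K]^T$ and noise variance $\sigma^2$, they obtain the rates
\begin{equation}\label{eq:rate}
R_k^*=-\int\partial_k\Phi(\vv(t))\,dv_k(t),\qquad
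\Phi(\vv)=\log_2\Big(1+\frac{\bm g^T\vv}{\sigma^2}\Big).
\end{equation}
These add up to the sum capacity $\Phi(\bm1)$ on every path. Their Theorem 1 states that this is achievable under three assumptions:
\begin{enumerate}
\item the messages in both directions are outputs of Gaussian channels;
\item the decoders compute exact a posteriori probabilities (APP);
\item the codes have transfer functions matched to the path.
\end{enumerate}
Their Theorem 2 extends the conclusion to the capacity region under the same assumptions. Their designs use irregular low-density parity-check (LDPC) codes with belief propagation (BP), and QPSK or superposition coded modulation (SCM). The assumptions are not established for these designs.

Related matching principles appear in \cite{Yuan,Liu19,Liu21}. They also rest on a Gaussian model for the messages. Their matched codes superimpose many separately coded, capacity-achieving layers, and \cite{Liu21} leaves existence for non-Gaussian signaling as a conjecture. Yan \emph{et al.} \cite{Yan} recently used one code per user. They take sparse regression codes with growing section size and semi-unitary dictionaries, detect by orthogonal approximate message passing, and obtain the whole region with time sharing. Spatial coupling \cite{KRU} avoids matching by imposing a chain structure on the code or on the transmission; see \cite{Yedla,TS} for the MAC. For ordinary LDPC ensembles on the MAC, the evidence has been numerical \cite{ADU,WCB,WLPB}.

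For a single user, it was shown very recently that uncoupled LDPC ensembles achieve the capacity of all binary memoryless symmetric (BMS) channels under BP; see the account in \cite{Scaling}. A capacity-achieving code has a step-shaped extrinsic transfer function, which suits only the SIC vertices. A general path needs a code that releases its bits at a prescribed pace as the channel improves, and loses no rate in doing so. It remains to ask whether LDPC codes can do this, and whether they still work when the GA is inexact.

This paper answers both questions affirmatively. The results are the following.
\begin{itemize}
\item Every monotone transfer function is matched by an explicit irregular ensemble (Lemma~\ref{lem:match}). The constant-target case is the single-user result just mentioned. No novelty is claimed for that case, and our telescoping argument may overlap with its proof.
\item With one such code per user, repetition and SCM, the GA receiver achieves \eqref{eq:rate} for every path without assumptions 1)--3) (Theorem~\ref{thm:main}). Its MSE vector follows the chosen path (Proposition~\ref{prop:track}).
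\item Without repetition, $M$ QPSK layers achieve $(1-g_k/(M\sigma^2))R_k^*$ at any prescribed bit error rate, under a schedule with delays (Theorem~\ref{thm:ga}). With symbolwise APP detection, fixed constellations achieve their mutual information limits (Theorem~\ref{thm:app}).
\item The paths cover the dominant face, so these results extend to entire rate regions (Theorem~\ref{thm:region}) and to multiple antennas (Theorem~\ref{thm:mimo}).
\end{itemize}

Sec.~\ref{sec:rx} defines the receiver and states the matching lemma. Sec.~\ref{sec:rates} derives the rates, Sec.~\ref{sec:mimo} treats multiple antennas, and Sec.~\ref{sec:concl} lists what remains open. The longer proofs are in the appendices.

\section{Iterative IDMA Receiver}\label{sec:rx}

The channel is
\begin{equation}\label{eq:ch}
y=\sum_{k=1}^K\sqrt{P_k}\,h_kx_k+z,\qquad z\sim\mathcal{CN}(0,\sigma^2),\qquad g_k=P_k|h_k|^2>0 .
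\end{equation}
User $k$ draws one code of length $n$ from the standard irregular ensemble \cite{MCT}. Its edge-perspective degree distributions, $\lambda_k$ for variable nodes and $\eta_k$ for check nodes, have finite support. Omitting the user index, the design rate and the fraction of variable nodes of degree $i$ are
\[
r=1-\frac{\sum_d\eta_d/d}{\sum_i\lambda_i/i},\qquad
\Lambda_i=\frac{\lambda_i/i}{\sum_j\lambda_j/j}.
\]
Each code bit, written as $\pm1$, is repeated $N$ times, as in \cite{IDMA,WCB}. The resulting chips are permuted uniformly at random and scrambled by independent uniform signs known to the receiver. Two chips $\xi,\xi'$ with signs $s,s'$ form a QPSK layer $x_{k,m}=(s\xi+\mathrm{j}s'\xi')/\sqrt2$, and
\[
x_k=\frac1{\sqrt M}\sum_{m=1}^Mx_{k,m}.
\]
Thus $\E|x_k|^2=1$, and the rate is at least $R_k=2Mr_k/N$ bits per channel use.

Absorbing the code bits into the scrambling signs only multiplies each message by its code bit. We may therefore assume that the all-one codewords are sent. All node degrees of the joint graph are bounded. For a fixed number of iterations, the computation graph of a message is thus a tree with probability tending to one as $n\to\infty$. Messages entering a node are then independent, and density evolution gives their exact limiting laws \cite{MCT}. We write $\mathrm{BER}_k(\ell)$ for the limit, as $n\to\infty$, of the ensemble-average bit error rate of user $k$ after $\ell$ rounds.

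\subsection{ESE functions}

The elementary signal estimator (ESE) is that of \cite{WLPB}, with each layer as a virtual user. It receives a soft estimate $\hat\xi\in[-1,1]$ of every chip and forms the layer estimates $\hat x_{k,m}$. Let $v_k=\E(1-\hat\xi)^2$ be the MSE of the estimates for user $k$. In each round this is a constant given by density evolution. The ESE computes
\[
y_{k,m}=y-\sum_{(i,m')\ne(k,m)}\sqrt{P_i/M}\,h_i\hat x_{i,m'},\qquad
\sigma_k^2=\sigma^2+\bm g^T\vv-\frac{g_kv_k}{M}.
\]
For the in-phase chip it outputs the Gaussian log-likelihood ratio (LLR)
\begin{equation}\label{eq:ese}
L=\frac{2\sqrt2\,s}{\sigma_k^2}\,\mathrm{Re}\big(\sqrt{P_k/M}\,h_k^*y_{k,m}\big).
\end{equation}
For the quadrature chip it uses $s'$ and the imaginary part.

The residual of an interfering layer is $(s(1-\hat\xi)+\mathrm{j}s'(1-\hat\xi'))/\sqrt2$, and its signs are independent of the extrinsic estimates. It is therefore centered and proper. Consequently,
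\begin{equation}\label{eq:mom}
\E L=2\rho_k,\qquad \mathrm{Var}\,L=4\rho_k,\qquad \rho_k=\frac{g_k}{M\sigma_k^2}.
\end{equation}
In general $L$ is neither Gaussian nor a true LLR.

\subsection{DEC functions}

Each decoder (DEC) runs BP. Let $\vc$ and $\cc$ be the variable-node and check-node convolutions of message densities, with neutral elements $\Delta_0$ and $\Delta_\infty$. Put
\[
\lambda(\sx)=\sum_i\lambda_i\sx^{\vc(i-1)},\qquad
\Lambda(\sx)=\sum_i\Lambda_i\sx^{\vc i},\qquad
\eta(\sx)=\sum_d\eta_d\sx^{\cc(d-1)}.
\]
The flooding schedule starts from $\sa_k^0=\sff_k^0=\Delta_0$. In round $\ell$, the ESE receives $\hat\xi=\tanh(L/2)$ with $L\sim\sff_k^{\ell-1}$, and its outputs have density $\su_k^\ell$. Then
\begin{equation}\label{eq:de}
\begin{aligned}
\scc_k^\ell&=(\su_k^\ell)^{\vc N},&\qquad
\sbb_k^\ell&=\scc_k^\ell\vc\lambda_k(\sa_k^{\ell-1}),\\
\sa_k^\ell&=\eta_k(\sbb_k^\ell),&
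\sff_k^\ell&=(\su_k^\ell)^{\vc(N-1)}\vc\Lambda_k(\sa_k^\ell).
\end{aligned}
\end{equation}

For $L\sim\sx$, define
\[
H(\sx)=\E\log_2(1+e^{-L}),\quad B(\sx)=\E e^{-L/2},\quad V(\sx)=\E\big(1-\tanh(L/2)\big)^2 .
\]
The functional $B$ is multiplicative under $\vc$. In terms of $U=e^{-L}$, the check rule is
\begin{equation}\label{eq:U}
U=\frac{U_1+U_2}{1+U_1U_2}\le U_1+U_2 .
\end{equation}
Hence $(1+U)(1+U_1U_2)=(1+U_1)(1+U_2)$. Taking logarithms gives the duality rule \cite{MCT}
\begin{equation}\label{eq:dual}
H(\sx\vc\sy)+H(\sx\cc\sy)=H(\sx)+H(\sy).
\end{equation}
This derivation is pointwise, so \eqref{eq:dual} holds for arbitrary densities.

A density is \emph{symmetric} if it is the law of the true LLR of a BMS channel. In that case $H$ is the conditional entropy of the input and $V$ is its minimum MSE. We use three standard facts about symmetric densities \cite[Ch.~4]{MCT}, \cite{KYMP}.
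\begin{itemize}
\item[(F1)] $B^2\le V\le H\le B\le1$.
\item[(F2)] Mixtures, $\vc$ and $\cc$ preserve degradation, and degradation does not decrease $H$, $B$ or $V$. A sequence that is monotone under degradation converges, and these operations and functionals commute with the limit.
\item[(F3)] If $H(\sx)=\Hb(p)$, where $\Hb$ is the binary entropy function, then $H(\sx\cc\sx)\ge\Hb(2p(1-p))$. This is Mrs.\ Gerber's lemma \cite{WZ}.
\end{itemize}

\subsection{Matching condition}

A \emph{path} is a Lipschitz map $\vv:[0,1]\to[0,1]^K$ with nonincreasing coordinates, $\vv(0)=\bm1$ and $\vv(1)=\bm0$. We describe the detector by continuous functions $\Theta_k:[0,1]^K\to[0,1]$ that are nondecreasing in every coordinate. They will bound the entropy at the input of DEC $k$. The \emph{target} of user $k$ is
\begin{equation}\label{eq:target}
\theta_k(w)=\Theta_k\big(\vv(t_k(w))\big),\qquad t_k(w)=\min\{t:v_k(t)=w\}.
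\end{equation}
It is nondecreasing in $w$, and $\theta_k(0)\ge\Theta_k(\bm0)$. All but countably many level sets of $v_k$ are single points, so
\begin{equation}\label{eq:area}
1-\int_0^1\theta_k(w)\,dw=-\int\big(1-\Theta_k(\vv(t))\big)\,dv_k(t).
\end{equation}
The targets are read off one path, but they also control the states that lie off it.

\begin{lem}\label{lem:touch}
For every $\ww\in[0,1]^K\setminus\{\bm0\}$ there is a user $k$ with $w_k>0$ and $\Theta_k(\ww)\le\theta_k(w_k)$.
\end{lem}
\begin{IEEEproof}
Let $t^*<1$ be the largest $t$ with $\vv(t)\ge\ww$ coordinatewise. Some $k$ has $v_k(t)<w_k$ for all $t>t^*$. Then $w_k>0$ and $v_k(t^*)=w_k$. Hence $t_k(w_k)\le t^*$ and $\Theta_k(\ww)\le\Theta_k(\vv(t^*))\le\theta_k(w_k)$.
\end{IEEEproof}

For a tolerance $\tau\in(0,1)$, define the fraction of \emph{unreliable} bits by
\[
\omega(\sa)=\sum_{i:\,B(\sa)^i\ge\tau}\Lambda_i .
\]
For symmetric $\sa$ and $\scc$, (F1) gives
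\begin{equation}\label{eq:Vomega}
V(\scc\vc\Lambda(\sa))\le\sum_i\Lambda_iB(\sa)^i\le\omega(\sa)+\tau .
\end{equation}

\begin{lem}[Matching]\label{lem:match}
Let $\theta:[0,1]\to[0,1)$ be nondecreasing, let $0<\epsilon<1-\theta(1)$, and let $0<\tau<1$. There is a pair $(\lambda,\eta)$ with variable degrees at least $3$, check degrees at least $2$, and
\[
r\ge1-\int_0^1\theta(w)\,dw-4\epsilon,
\]
that has the following property. Suppose that symmetric densities and a number $w\in[0,1]$ satisfy
\[
\sbb=\scc\vc\lambda(\sa),\qquad \sa=\eta(\sbb),\qquad H(\scc)\le\theta(w)+\epsilon .
\]
Then $\omega(\sa)<w$ if $w>0$, and $\sa=\Delta_\infty$ if $w=0$.
\end{lem}
\begin{IEEEproof}
See Appendix~\ref{app:match}.
\end{IEEEproof}

\textit{Remark:} In the construction, $\lambda$ is uniform on a long interval. Up to small margins, $\eta_d$ is proportional to $\theta(1-\ln d/\ln D)$ for $d\le D$. The target is thus written directly into the check degree distribution, on a logarithmic scale. Bits become reliable in decreasing order of degree.

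\section{Achievable Rates}\label{sec:rates}

\subsection{Superposition alphabets}\label{sec:main}

Fix a path and $\delta\in(0,1)$. We take $M=\mu N$ for an integer $\mu$, so that $R_k=2\mu r_k$. The codes are chosen first and $N$ last.

\emph{Step 1: the codes.}
Let $\sG(\rho)$ be the symmetric density $\mathcal N(2\rho,4\rho)$. The BPSK capacity $C_{\rm B}(\rho)=1-H(\sG(\rho))$ equals $\rho/(2\ln2)+o(\rho)$ as $\rho\to0$. Put
\begin{equation}\label{eq:Theta}
\bar\rho_k(\vv)=\frac{g_k}{\mu(\sigma^2+\bm g^T\vv)},\qquad
\Theta_k(\vv)=1-C_{\rm B}(\bar\rho_k(\vv)).
\end{equation}
As $\mu\to\infty$, we have $2\mu(1-\Theta_k)\to\partial_k\Phi$ uniformly on the cube. Fix $\mu$ so that the difference is at most $\delta/2$. Fix $0<\epsilon\le\delta/(16\mu)$ with $4\epsilon<1-\Theta_k(\bm1)$ for all $k$. Fix $0<\tau\le\delta$ so that changing all coordinates by at most $\tau$ changes each $\Theta_k$ by at most $\epsilon$. Apply Lemma~\ref{lem:match} to the targets \eqref{eq:target}. By \eqref{eq:area},
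\[
R_k\ge R_k^*-\delta/2-8\mu\epsilon\ge R_k^*-\delta .
\]

\emph{Step 2: an auxiliary recursion.}
In \eqref{eq:de}, replace the formulas for $\scc_k^\ell$ and $\sff_k^\ell$ by
\[
\scc_k^\ell=\sG(\bar\rho_k(\vv^{\ell-1})),\qquad
\sff_k^\ell=\scc_k^\ell\vc\Lambda_k(\sa_k^\ell),\qquad v_k^\ell=V(\sff_k^\ell).
\]
All densities are now symmetric. By induction and (F2), they improve from round to round and converge to a fixed point $(\sa_k,\sbb_k,\scc_k)$ with MSE vector $\vv^\infty$. Let $w_k=\omega(\sa_k)$. By \eqref{eq:Vomega}, $v_k^\infty\le w_k+\tau$. Since $H(\scc_k)=\Theta_k(\vv^\infty)$,
\begin{equation}\label{eq:fp}
H(\scc_k)\le\Theta_k(\ww)+\epsilon\qquad\text{for all }k.
\end{equation}
Suppose that $\ww\ne\bm0$. Lemma~\ref{lem:touch} gives a user with $w_k>0$ and $H(\scc_k)\le\theta_k(w_k)+\epsilon$. Lemma~\ref{lem:match} then gives $\omega(\sa_k)<w_k$, a contradiction. So $\ww=\bm0$, and Lemma~\ref{lem:match} with $w=0$ gives $\sa_k=\sbb_k=\Delta_\infty$ for every $k$. Thus $B(\sbb_k^\ell)\to0$ in the auxiliary recursion.

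\emph{Step 3: the true recursion for fixed $\ell$.}
Consider a sum of $N$ independent outputs \eqref{eq:ese}. By \eqref{eq:mom}, it has mean $2N\rho_k\ge0$ and variance $4N\rho_k$. After centering, it consists of a Gaussian variable of bounded variance and at most $2KMN$ further terms, one per interfering chip. All these are independent and centered, because of the scrambling signs. Each chip term is $O(1/M)$, since $|1-\hat\xi|\le2$ and $\sigma_k^2\ge\sigma^2$. A sum of $N-1$ outputs has the same form.

If the incoming MSE vector tends to $\vv$ as $N\to\infty$, then $N\rho_k\to\bar\rho_k(\vv)$. By Lindeberg's theorem, both sums converge in law to $\sG(\bar\rho_k(\vv))$. The remaining updates are continuous functions of a bounded number of independent real variables. By induction on $\ell$, the true densities therefore converge weakly to the auxiliary ones, and the MSEs converge as well.

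Hoeffding's lemma, applied to the same decomposition, gives $\E e^{-L}\le B_0^2$ for both sums. Here $B_0\ge1$ does not depend on $N$ or $\ell$. In particular, $B(\scc_k^\ell)\le B_0$. By \eqref{eq:U} and independence, $\E e^{-L}$ under $\sbb_k^\ell$ is bounded in $N$ for each fixed $\ell$. Hence $e^{-L/2}$ is uniformly integrable, and $B(\sbb_k^\ell)$ also converges to its auxiliary value.

\emph{Step 4: the true recursion for fixed $N$.}
Let $D$ bound all check degrees, and put $\beta_\ell=\max_kB(\sbb_k^\ell)$. Taking square roots in \eqref{eq:U} gives $B(\sa_k^\ell)\le D\beta_\ell$. Since variable degrees are at least $3$,
\[
\beta_{\ell+1}\le B_0(D\beta_\ell)^2\qquad\text{whenever }D\beta_\ell\le1 .
\]
No symmetry is used here. By Steps 2 and 3, we can choose $\ell_0$ and then $N$ so that the true recursion has $\beta_{\ell_0}<1/(2B_0D^2)$. From then on, $\beta_\ell$ at least halves in each round. For $\ell\ge\ell_0$, the bounds $\Pr(L\le0)\le B$ and $V\le4B$, valid for any density, give
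\begin{equation}\label{eq:tail}
\mathrm{BER}_k(\ell)\le B_0D\beta_\ell,\qquad v_k^\ell\le4B_0D\beta_\ell .
\end{equation}

We have proved the main result.

\begin{thm}\label{thm:main}
For every channel \eqref{eq:ch}, every path and every $\delta>0$, there are degree distributions $(\lambda_k,\eta_k)$ and integers $M,N$ such that GA detection and BP decoding with the flooding schedule satisfy
\[
R_k\ge R_k^*-\delta,\qquad \lim_{\ell\to\infty}\mathrm{BER}_k(\ell)=0,\qquad k=1,\dots,K.
\]
In particular, the sum rate is at least $\log_2(1+\sum_kg_k/\sigma^2)-K\delta$.
\end{thm}

\textit{Remark:} The degree distributions, $M$ and $N$ stay fixed while the error rate tends to zero, and each round costs $O(n)$ operations. By Markov's inequality, an outer code of rate close to one makes the block error probability arbitrarily small as well.

\subsection{Finite alphabets}\label{sec:finite}

Now let $N=1$ and fix $M$. The case $M=1$ is plain QPSK. The ESE outputs are mismatched LLRs, so (F1)--(F3) are unavailable and density evolution need not be monotone. The identity \eqref{eq:dual} still holds, and it suffices if the schedule is relaxed.

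In a \emph{delayed schedule}, the variable-to-check messages and the soft estimates of all rounds are stored. Those of round $0$ are zero. In round $\ell$, each edge supplies its message from a round $j<\ell$, chosen with a preassigned probability $\pi_{\ell j}$, independently over edges and rounds. Variable-to-check messages are clipped to an interval $[-\Gamma,\Gamma]$. The node rules are otherwise unchanged, and the decisions are the signs of the last soft estimates.

Let $\su_k[\vv]$ be the density of \eqref{eq:ese} under erasure feedback. This means that each chip of user $i$ has $\hat\xi=0$ with probability $v_i$, and $\hat\xi=1$ otherwise.

\begin{thm}\label{thm:ga}
Let $N=1$ and $M\ge1$. Let $\Theta_k:[0,1]^K\to[0,1]$ be continuous and nondecreasing, with $H(\su_k[\vv])\le\Theta_k(\vv)$. For every path and $\delta>0$, there are degree distributions, a level $\Gamma$ and a finite delayed schedule for which the GA receiver has $\mathrm{BER}_k\le\delta$ and
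\[
R_k\ge-2M\int\big(1-\Theta_k(\vv(t))\big)\,dv_k(t)-\delta\qquad\text{for all }k.
\]
In particular, if $M\ge\max_kg_k/\sigma^2$, one can achieve
\begin{equation}\label{eq:explicit}
R_k\ge\Big(1-\frac{g_k}{M\sigma^2}\Big)R_k^*-\delta .
\end{equation}
\end{thm}
\begin{IEEEproof}
See Appendix~\ref{app:ga}.
\end{IEEEproof}

The quantity $1-H(\su_k[\vv])$ is the generalized mutual information with parameter one. It also appears in mismatched polar decoding \cite{AT}.

\textit{Example:} Take $K$ equal-power QPSK users with total SNR $S\le K$. By \eqref{eq:explicit}, the sum rate $(1-S/K)\log_2(1+S)$ can be approached on every path. So the loss vanishes as $K$ grows, as was observed numerically in \cite[Fig.~2]{WLPB} under the Gaussian model.

For an arbitrary fixed constellation, the loss due to the GA can be removed by changing the detector. Let $N=1$, and let $x_k$ be any function of $m_k$ scrambled chips, called its label bits. The code lengths are proportional to the $m_k$, and $R_k=m_kr_k$. Replace the ESE by the symbolwise APP detector, which returns the extrinsic LLR of each label bit given $y$ and the feedback on the other label bits.

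Let $X$ collect the independent uniform label bits of one channel use. Let $Z_{\vv}$ reveal each label bit of user $i$ independently with probability $1-v_i$, and put
\[
\Phi_{\rm c}(\vv)=I(X;y\mid Z_{\vv}).
\]

\begin{thm}\label{thm:app}
Suppose that every user has a label bit that is not independent of $y$. For every path and $\delta>0$, there are degree distributions for which APP detection and BP decoding with the flooding schedule satisfy
\[
R_k\ge-\int\partial_k\Phi_{\rm c}(\vv(t))\,dv_k(t)-\delta,\qquad
\lim_{\ell\to\infty}\mathrm{BER}_k(\ell)=0\qquad\text{for all }k.
\]
\end{thm}
\begin{IEEEproof}
Let $Z_{\vv}^{\setminus j}$ omit the information on bit $j$. Define $\Theta_k(\vv)$ as the average of $H(X_j\mid y,Z_{\vv}^{\setminus j})$ over the label bits $j$ of user $k$. This is a nondecreasing polynomial, and $\Theta_k(\bm1)<1$ by hypothesis. As in the area theorem of \cite{AKtB}, the derivative of $H(X\mid y,Z_{\vv})$ with respect to the erasure probability of bit $j$ is $H(X_j\mid y,Z_{\vv}^{\setminus j})$. Hence
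\begin{equation}\label{eq:gradc}
\partial_k\Phi_{\rm c}=m_k(1-\Theta_k).
\end{equation}
Let $m=\sum_km_k$. Apply Lemma~\ref{lem:match} to the targets \eqref{eq:target}, with $\epsilon\le\delta/(4m)$ small enough and with $\tau\le1/2$ such that $m\Hb(\tau)\le\epsilon$. The rate bound follows from \eqref{eq:area}.

Because of the scrambling, the detector outputs have symmetric densities. By data processing, they improve when the feedback improves. So density evolution converges monotonically to a fixed point. Put $w_i=\omega(\sa_i)$. There are finitely many degrees and $B(\sa_i^\ell)$ decreases to $B(\sa_i)$, so $\omega(\sa_i^\ell)=w_i$ for large $\ell$.

Regard the feedback on a bit as a BMS channel that also reveals the degree of the bit. For a given bit $j$, let $\mathcal A$ be the set of the other label bits that are reliable. A bit of user $i$ lies in $\mathcal A$ independently with probability $1-w_i$, and it can then be guessed with error probability below $\tau$. Fano's inequality gives
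\[
H(X_j\mid y,\text{feedback})\le H(X_j\mid y,\mathcal A,X_{\mathcal A})+m\Hb(\tau).
\]
Averaging over $j$ and letting $\ell\to\infty$ yields \eqref{eq:fp}. The rest of Step 2 now gives $\sa_k=\Delta_\infty$ for all $k$.
\end{IEEEproof}

\textit{Remark:} On the channel \eqref{eq:ch}, the hypothesis holds for every one-to-one labeling. Indeed, the two values of a label bit give different laws of $x_k$, and the characteristic function of the interference plus noise is nonzero on a dense set. The proof of Theorem~\ref{thm:app} applies to any memoryless MAC.

\subsection{Achievable rate region}

Appendix B of \cite{WLPB} derives the inequalities that the rates of every path satisfy. We also need a path for each admissible rate tuple, and the next lemma supplies one. Write $\bm1_{\mathcal S}$ for the indicator vector of a set $\mathcal S$ of users, and put
\[
\mathcal P(\Phi)=\Big\{\bm R\ge\bm0:\ \sum_{k\in\mathcal S}R_k\le\Phi(\bm1_{\mathcal S})\ \text{ for all }\mathcal S\Big\}.
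\]

\begin{lem}\label{lem:cover}
Let $\Phi$ be any continuously differentiable function on $[0,1]^K$ with $\Phi(\bm0)=0$, whose partial derivatives are nonnegative and nonincreasing in every coordinate. For every $\bm R\in\mathcal P(\Phi)$, there is a piecewise linear path with $-\int\partial_k\Phi\,dv_k\ge R_k$ for all $k$.
\end{lem}
\begin{IEEEproof}
See Appendix~\ref{app:cover}.
\end{IEEEproof}

The lemma applies to the potential in \eqref{eq:rate}, for which $\mathcal P(\Phi)$ is the capacity region. By \eqref{eq:gradc} it also applies to $\Phi_{\rm c}$, for which $\Phi_{\rm c}(\bm1_{\mathcal S})=I(x_{\mathcal S};y\mid x_{\mathcal S^c})$. Theorems~\ref{thm:main}--\ref{thm:app} thus give the following.

\begin{thm}\label{thm:region}
With one irregular LDPC code and one uniform interleaver per user, the following rate tuples can be approached arbitrarily closely:
\begin{enumerate}
\item every point of the Gaussian MAC capacity region, with repetition, SCM and the flooding GA receiver, at vanishing bit error rate;
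\item every point of that region, with SCM alone and the delayed GA receiver, at any prescribed positive bit error rate;
\item every point of the constellation-constrained region $\mathcal P(\Phi_{\rm c})$, in the setting of Theorem~\ref{thm:app}, at vanishing bit error rate.
\end{enumerate}
\end{thm}

\subsection{Gaussian approximation}

We can now see what becomes of assumptions 1)--3). The combined ESE messages are asymptotically Gaussian by Step 3. No Gaussian property of the DEC messages is needed. The other two assumptions hold approximately, as a consequence of the design.

Put $\gamma(\vv)=1/(\sigma^2+\bm g^T\vv)$. For $\gamma(\bm1)\le\gamma\le\gamma(\bm0)$, let $\bm\psi^*(\gamma)$ be the unique point of the path with $\gamma(\vv)=\gamma$. Extend $\bm\psi^*$ by $\bm1$ on the left and by $\bm0$ on the right. Its coordinates are the matched transfer functions. For code $k$ alone on the channel $\sG(g_k\gamma/\mu)$, let $\psi_k^{\rm BP}(\gamma)$ be the MSE per bit at the limit of density evolution. Let $\psi_k^{\rm APP}(\gamma)$ be the upper limit, as $n\to\infty$, of the average MSE per bit of the APP decoder.

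\begin{prop}\label{prop:track}
For the codes of Sec.~\ref{sec:main}, both $\psi_k^{\rm BP}$ and $\psi_k^{\rm APP}$ are uniformly within $O(\sqrt\delta)$ of $\psi_k^*$. If $N$ is large enough, the MSE vector of the true receiver is within $O(\sqrt\delta)$ of the path in every round. The implied constants depend only on $\bm g$ and $\sigma^2$.
\end{prop}
\begin{IEEEproof}
See Appendix~\ref{app:track}.
\end{IEEEproof}

\section{MU-MIMO Channel}\label{sec:mimo}

Let user $k$ have $N_{t,k}$ antennas and a channel matrix $\mathbf H_k\ne\mathbf0$, so that
\[
\mathbf y=\sum_k\sqrt{P_k}\,\mathbf H_k\mathbf x_k+\mathbf z,\qquad \mathbf z\sim\mathcal{CN}(\mathbf0,\sigma^2\mathbf I).
\]
Each antenna carries $M$ layers, and all chips of a user come from one codeword of length proportional to $N_{t,k}$. Put
\[
\bm\Sigma(\vv)=\sigma^2\mathbf I+\sum_kP_kv_k\mathbf H_k\mathbf H_k^H,\qquad
\Phi(\vv)=\log_2\det\big(\bm\Sigma(\vv)/\sigma^2\big).
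\]
The signature $\tilde{\mathbf h}$ of a layer is a column of $\sqrt{P_k/M}\,\mathbf H_k$. After the other layers are softly canceled, leaving $\mathbf y'$, the linear MMSE detector outputs
\[
L=2\sqrt2\,s\,\mathrm{Re}\Big(\tilde{\mathbf h}^H\big(\bm\Sigma-v_k\tilde{\mathbf h}\tilde{\mathbf h}^H\big)^{-1}\mathbf y'\Big).
\]

\begin{thm}\label{thm:mimo}
Theorem~\ref{thm:main} holds for this channel and detector, with $R_k^*=-\int\partial_k\Phi\,dv_k$ and sum rate at least $\Phi(\bm1)-K\delta$. With a fixed linear precoder at each user, every point of the MIMO MAC capacity region can be approached.
\end{thm}
\begin{IEEEproof}
The derivative $\partial_k\Phi=P_k\,\mathrm{tr}(\mathbf H_k^H\bm\Sigma^{-1}\mathbf H_k)/\ln2$ is positive. It is nonincreasing in every coordinate, because inversion reverses the order of positive definite matrices.

Given the antenna of a chip, \eqref{eq:mom} holds with $\rho_k$ replaced by $\tilde{\mathbf h}^H(\bm\Sigma-v_k\tilde{\mathbf h}\tilde{\mathbf h}^H)^{-1}\tilde{\mathbf h}$. In density evolution, the $N$ copies of a bit fall on independent uniform antennas. By the law of large numbers, the sum of their $N$ values tends to
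\[
\bar\rho_k(\vv)=\frac{\partial_k\Phi(\vv)\ln2}{\mu N_{t,k}}.
\]
Use this function in \eqref{eq:Theta}, together with $R_k=2\mu N_{t,k}r_k$ and $\epsilon\le\delta/(16\mu\max_kN_{t,k})$. Steps 1, 2 and 4 are then unchanged. Step 3 applies conditionally on the antennas, since $\bm\Sigma-v_k\tilde{\mathbf h}\tilde{\mathbf h}^H\succeq\sigma^2\mathbf I$ keeps each chip term $O(1/M)$.

Lemma~\ref{lem:cover} now gives all of $\mathcal P(\Phi)$. The capacity region is the union of these sets when $\mathbf H_k$ is replaced by $\mathbf H_k\mathbf Q_k^{1/2}$, over all admissible input covariances $\mathbf Q_k$ \cite{YRBC}.
\end{IEEEproof}

\section{Conclusion}\label{sec:concl}

The rates predicted by the area theorem of \cite{WLPB} are achieved by uncoupled LDPC codes under GA detection and BP, for every path and throughout the capacity region.

The results are asymptotic. The maximum degree in our construction is at least exponential in $1/\epsilon$, and we give no bound on $N$. Without repetition, we obtain an arbitrarily small bit error rate and not a vanishing one, and the schedule comes from a fixed-point theorem. We have not proved that flooding suffices in that case. Nor have we proved that the rates of Theorem~\ref{thm:ga} are the best that a GA receiver can reach with a fixed constellation.

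\appendices

\section{Proof of Lemma~\ref{lem:match}}\label{app:match}

\emph{Construction.}
The ratio $\Hb(2p(1-p))/\Hb(p)$ is continuous and exceeds $1$ on $(0,1/2)$, and it tends to $2$ as $p\to0$. Since $\theta(1)+\epsilon<1$, (F3) gives a $\kappa>0$ such that
\begin{equation}\label{eq:kappa}
H(\sx\cc\sx)\ge(1+\kappa)H(\sx)\quad\text{for all symmetric $\sx$ with }H(\sx)\le\theta(1)+\epsilon .
\end{equation}
Fix an integer $i_0\ge3$ with
\begin{equation}\label{eq:i0}
(1-\epsilon/2)^{(i_0-2)/2}<2\epsilon .
\end{equation}
For a large integer $D$, put
\[
\bar\theta(\nu)=\theta(\min\{\nu+\epsilon,1\})+2\epsilon,\qquad
\nu_d=1-\frac{\ln d}{\ln D},\qquad p_d=\bar\theta(\nu_d),\quad 1\le d\le D.
\]
The $p_d$ are nonincreasing and lie in $[2\epsilon,2]$. Choose $A\in[2/\kappa,2/\kappa+1)$ so that $Q=A+\sum_{d=2}^Dp_d$ is an integer. Define
\[
\lambda_i=\frac1Q\quad(i_0<i\le i_0+Q),\qquad
\eta_2=\frac{p_2+A}{Q},\qquad \eta_d=\frac{p_d}{Q}\quad(3\le d\le D).
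\]
Below, implied constants do not depend on $D$, on $w$ or on the densities.

\emph{Rate.}
The ratio $Q/D$ is bounded above and away from zero. Comparing monotone sums with integrals gives
\[
\sum_i\frac{Q\lambda_i}{i}=\ln D+O(1),\qquad
\sum_d\frac{Q\eta_d}{d}=\ln D\int_0^1\bar\theta+O(1).
\]
Since $\int\bar\theta\le\int\theta+3\epsilon$, the rate bound holds for large $D$.

\emph{A telescoping identity.}
Let $e_d=H(\sbb^{\cc d})$, so that $0=e_0\le e_1\le\dots\le1$. By \eqref{eq:dual},
\[
H(\sa\cc\sbb)-H(\sa)=H(\sbb)-H(\sa\vc\sbb).
\]
Substitute $\sa=\eta(\sbb)$ on the left and $\sbb=\scc\vc\lambda(\sa)$ on the right. The right side telescopes because $\lambda$ is uniform. Multiplying by $Q$, we get
\[
A(e_2-e_1)+\sum_{d=2}^Dp_d(e_d-e_{d-1})
=H(\scc\vc\sa^{\vc i_0})-H(\scc\vc\sa^{\vc(i_0+Q)}).
\]
We have $e_1\le H(\scc)\le\theta(1)+\epsilon$, so \eqref{eq:kappa} gives $A(e_2-e_1)\ge2e_1\ge p_1e_1$. The increments of $e_d$ are nonnegative and $p_d$ is nonincreasing. The left side is therefore at least $p_de_d$ for every $d\le D$. With (F1),
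\begin{equation}\label{eq:key}
p_de_d\le H(\scc\vc\sa^{\vc i_0})\le\min\{H(\scc),\,B(\sa)^{i_0}\},\qquad1\le d\le D.
\end{equation}

\emph{Location of the fixed point.}
Let $\nu=\max\{w-\epsilon,0\}$ and $d=\lfloor D^{1-\nu}\rfloor\ge\lfloor D^\epsilon\rfloor$. Then $\nu_d\ge\nu$, so $p_d\ge\theta(w)+2\epsilon$. By \eqref{eq:key},
\[
e_d\le\frac{\theta(w)+\epsilon}{\theta(w)+2\epsilon}\le1-\frac\epsilon2 .
\]

If $w\le\epsilon$, then $d=D$. By (F1) and \eqref{eq:key},
\[
B(\sa)^2\le H(\sa)\le e_D\le\min\Big\{1-\frac\epsilon2,\ \frac{B(\sa)^{i_0}}{2\epsilon}\Big\}.
\]
If $B(\sa)>0$, this gives $2\epsilon\le B(\sa)^{i_0-2}\le(1-\epsilon/2)^{(i_0-2)/2}$, contrary to \eqref{eq:i0}. Hence $\sa=\Delta_\infty$ and $\omega(\sa)=0$.

If $w>\epsilon$, then
\[
1-H(\sa)\ge\sum_{j=2}^d\eta_j(1-e_{j-1})\ge\frac{\epsilon^2(d-1)}{Q}.
\]
So $B(\sa)^i\le\exp(-i\epsilon^2(d-1)/(2Q))$, and $B(\sa)^i\ge\tau$ forces $i=O(Q/d)=O(D^\nu)$. As $\Lambda_i$ is proportional to $1/i$,
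\[
\omega(\sa)\le\frac{\nu\ln D+O(1)}{\ln D+O(1)}=w-\epsilon+O\Big(\frac1{\ln D}\Big).
\]
This is less than $w$ for large $D$, uniformly in $w$. \hfill$\blacksquare$

\section{Proof of Theorem~\ref{thm:ga}}\label{app:ga}

We first show that every fixed point of the mismatched recursion has small MSE. We then show that some delayed schedule comes close to a fixed point.

\emph{Construction.}
Fix $0<\epsilon\le\min\{1/3,\delta/(8M)\}$. For each user, whose index we omit, take $\theta$ from \eqref{eq:target} and define $\bar\theta$ and $\nu_d$ as in Appendix~\ref{app:match}. Put $p_d=\bar\theta(\nu_d)+\epsilon\nu_d$ for $1\le d\le D$. Raise $p_1$ by less than one so that $Q=\sum_dp_d$ is an integer. Let
\[
\lambda_i=\frac1Q\quad(1\le i\le Q),\qquad \eta_d=\frac{p_d}{Q}\quad(1\le d\le D),\qquad\Gamma=2\ln D.
\]
As before, $r\ge1-\int\theta-4\epsilon$ for large $D$. By \eqref{eq:area}, this gives the stated rate. With $p_{D+1}=0$,
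\begin{equation}\label{eq:slope}
2\epsilon\le p_d\le3,\qquad p_d-p_{d+1}\ge\frac{\epsilon}{2d\ln D},\qquad1\le d\le D.
\end{equation}

A \emph{state} consists, for each user, of a law $\sbb$ on $[-\Gamma,\Gamma]$ and a law of $\hat\xi$ on $[-1,1]$. One round acts on states by a map $F$. It computes the ESE output density $\scc$ and $\sa=\eta(\sbb)$. It then returns the clipped version of $\scc\vc\lambda(\sa)$, and the law of $\tanh(L/2)$ under $\Lambda(\sa)$. Checks of degree one send $+\infty$, and all other check messages lie in $[-\Gamma,\Gamma]$. In the weak topology, the states form a compact convex set and $F$ is continuous.

Consider a fixed point of $F$ and one user. Constants below depend neither on $D$ nor on the fixed point. By \eqref{eq:mom}, $Y\sim\scc$ has bounded second moment. Thus $H(\scc)=O(1)$, and $\Pr(|Y|\le y_0)\ge1/2$ for a constant $y_0$. For $L\sim\sbb$, put
\[
T=\tanh(L/2),\qquad\alpha=\E(1-T),\qquad\beta=\E(1-|T|)\le\alpha .
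\]
Let $\Pi_d$ be a product of $d$ independent copies of $T$. Then
\[
e_d=H(\sbb^{\cc d})=\E\log_2\frac2{1+\Pi_d}\ge0 .
\]

\emph{Step 1: telescoping with clipping.}
Let $J(x,y)=\ln(1+e^{-y})-\ln(1+e^{-x-y})$ for $x\in(-\infty,\infty]$. Its derivative
\[
\partial_yJ=\frac1{1+e^{x+y}}-\frac1{1+e^y}
\]
lies between $-e^{-y}$ and $e^y$. So clipping $y$ increases $J$ by at most $e^{-\Gamma}=D^{-2}$. Without clipping, $H(\sbb)-H(\sa\vc\sbb)$ would telescope as in Appendix~\ref{app:match}. Therefore
\[
H(\sbb)-H(\sa\vc\sbb)\le\frac{H(\scc)-H(\scc\vc\sa^{\vc Q})}{Q}+\frac2{D^2}.
\]
By \eqref{eq:dual}, the left side equals $Q^{-1}\sum_dp_d(e_d-e_{d-1})$. Summation by parts gives
\begin{equation}\label{eq:key2}
\sum_{d=1}^D(p_d-p_{d+1})\,e_d\le H(\scc)+O(1/D).
\end{equation}

\emph{Step 2: two bounds from nodes of degree one.}
A check message equals $+\infty$ with probability at least $2\epsilon/Q$. At least a third of the variable-to-check messages combine $Q/2$ or more check messages. Hence $\Pr(L=\Gamma)\ge c_1$, where $c_1=(1-e^{-\epsilon})/3$, and so $\E T\ge-1+c_1$. Since $\E T=1-\alpha$ and $\alpha\le2$,
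\begin{equation}\label{eq:ET}
|\E T|\le1-c_1\alpha/2 .
\end{equation}
With probability $1/Q$, the message $L$ is just $Y$, clipped. Hence $\beta\ge c_2/D$ for a constant $c_2>0$.

\emph{Step 3: confident errors are rare.}
We claim that
\begin{equation}\label{eq:ab}
\ln(\alpha/\beta)=O(\sqrt{\ln D}).
\end{equation}
Choose a constant $C\ge\max\{4,1/c_2\}$ with $e^{-c_1C/2}\le1/4$. Consider an integer $d$ with $C/\alpha\le d\le1/(C\beta)$; it satisfies $d\le D$. By \eqref{eq:ET}, $\E\Pi_d\le1/4$. Also $\E(1-|\Pi_d|)\le d\beta\le1/4$. Therefore
\[
P:=\Pr(\Pi_d<0)\ge\tfrac12\big(\E|\Pi_d|-\E\Pi_d\big)\ge\tfrac14 .
\]
Jensen's inequality, conditioned on $\Pi_d<0$, gives
\[
e_d\ge P\log_2\frac{2P}{d\beta}\ge\frac14\log_2\frac1{2d\beta}.
\]
By \eqref{eq:slope} and \eqref{eq:key2}, the sum of $d^{-1}\ln(1/(2d\beta))$ over these $d$ is $O(\ln D)$. If $\ln(\alpha/\beta)$ exceeds a suitable constant, comparison with an integral shows that this sum is at least $\frac12(\ln(\alpha/\beta)-O(1))^2$. This proves \eqref{eq:ab}.

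\emph{Step 4: the feedback is close to erasure feedback.}
Let $S_i$ be a sum of $i$ independent check messages, and let $\hat\xi_i=\tanh(S_i/2)$. Since $|\tanh|$ is subadditive,
\begin{equation}\label{eq:low}
\E|\hat\xi_i|\le i\sum_d\eta_d(1-\beta)^{d-1}\le\frac{3i}{Q\beta}.
\end{equation}
On the event $|Y|\le y_0$, we have $1-\tanh((Y+S_i)/2)\ge e^{-y_0}(1-\hat\xi_i)$. Clipping changes $T$ by at most $2D^{-2}$, and $\alpha\ge c_2/D$. Hence
\begin{equation}\label{eq:high}
\sum_{i=0}^{Q-1}\E(1-\hat\xi_i)\le2e^{y_0}Q(\alpha+2D^{-2})=O(Q\alpha).
\end{equation}
Recall that $\Lambda_i=1/(i(\ln D+O(1)))$. By \eqref{eq:low} and \eqref{eq:high},
\[
\sum_{i\le Q\beta}\Lambda_i\E|\hat\xi_i|+\sum_{Q\alpha<i<Q}\Lambda_i\E(1-\hat\xi_i)=O\Big(\frac1{\ln D}\Big).
\]
By \eqref{eq:ab}, the remaining degrees have total weight $O(1/\sqrt{\ln D})$. So $\hat\xi$ differs by $O(1/\sqrt{\ln D})$ in mean absolute value from erasure feedback with erasure probability
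\begin{equation}\label{eq:wD}
w^{(D)}=\sum_{i\le Q\beta}\Lambda_i\le\frac{1+\max\{0,\ln(Q\alpha)\}}{\ln D+O(1)} .
\end{equation}

\emph{Step 5: all fixed points have small MSE.}
Take any sequence of fixed points with $D\to\infty$, and pass to a subsequence on which $w_k^{(D)}\to w_k$ for every user. By Step 4, $\scc_k\to\su_k[\ww]$ weakly. The second moments are bounded, so
\[
H(\scc_k)\to H(\su_k[\ww])\le\Theta_k(\ww).
\]
Suppose that $\ww\ne\bm0$, and consider the user $k$ given by Lemma~\ref{lem:touch}. For large $D$, the right side of \eqref{eq:key2} is at most $\theta_k(w_k)+\epsilon$. Put $\nu=\max\{w_k-\epsilon,0\}$ and $d=\lfloor D^{1-\nu}\rfloor$. The weights in \eqref{eq:key2} with index at least $d$ add up to $p_d\ge\theta_k(w_k)+2\epsilon$. Hence some $j\ge d$ has $e_j\le1-\epsilon/2$.

By Jensen's inequality, $e_j\ge1-\log_2(1+(\E T)^j)$. Together with \eqref{eq:ET}, this gives $e^{-c_1\alpha j/2}\ge2^{\epsilon/2}-1$. So $\alpha=O(1/d)$ and $Q\alpha=O(D^\nu)$. Now \eqref{eq:wD} yields $w_k\le\nu<w_k$, a contradiction.

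Thus $\ww=\bm0$ along every such subsequence. By Step 4, we can fix $D$ so that every fixed point of $F$ has $v_k<\delta$ for all $k$.

\emph{Step 6: a schedule that approaches a fixed point.}
Let $\mathsf s^0$ be the state in which all messages are zero. On a computation tree, the delayed inputs of a node come from disjoint subtrees and are independent. A delayed schedule therefore produces the states
\[
\mathsf s^\ell=F\Big(\sum_{j<\ell}\pi_{\ell j}\mathsf s^j\Big),
\]
where mixtures are taken componentwise. Let $\mathcal K$ be the set of all mixtures of the states of a finite schedule, over all such schedules. Two schedules can be run one after the other, each reading only round $0$ and its own rounds. So $\mathcal K$ is convex. Appending one round shows that $F(\mathcal K)\subseteq\mathcal K$.

The closure of $\mathcal K$ is thus compact, convex and invariant under $F$. By the Schauder--Tychonoff theorem, it contains a fixed point of $F$. By Step 5 and continuity, some $\mathsf s\in\mathcal K$ has all MSEs of $F(\mathsf s)$ below $\delta$. The state $F(\mathsf s)$ is the last round of a finite schedule, and in it
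\[
\mathrm{BER}_k\le\Pr(\hat\xi\le0)\le v_k<\delta .
\]

\emph{Step 7: proof of \eqref{eq:explicit}.}
We have $\ln(1+e^{-L})=\ln2-L/2+\ln\cosh(L/2)$ and $\ln\cosh x\le x^2/2$. With \eqref{eq:mom} and $M\ge g_k/\sigma^2$, these give
\[
1-H(\su_k[\vv])\ge\frac{\rho_k(1-\rho_k)}{2\ln2}
\ge\Big(1-\frac{g_k}{M\sigma^2}\Big)\frac{\partial_k\Phi(\vv)}{2M}.
\]
Taking the right side as $1-\Theta_k(\vv)$ proves \eqref{eq:explicit}. \hfill$\blacksquare$

\section{Proof of Lemma~\ref{lem:cover}}\label{app:cover}

The function $\mathcal S\mapsto\Phi(\bm1_{\mathcal S})$ is nondecreasing and submodular, so $\mathcal P(\Phi)$ is a polymatroid. Every point of a polymatroid is dominated by a point of maximal sum \cite{Edmonds}. We may thus assume that $\sum_kR_k=\Phi(\bm1)$.

The function $W(\vv)=\Phi(\vv)-\bm R^T\vv$ is concave in each coordinate separately and nonnegative at the vertices of the cube. Hence $W\ge0$ on the cube. Moreover $W(\bm0)=W(\bm1)=0$.

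For offsets $\bm q\in\mathbb R^K$, put
\[
v_k^{\bm q}(t)=\min\{1,\max\{0,q_k-t\}\},\qquad t\in\mathbb R .
\]
After restriction and rescaling of $t$, this is a piecewise linear path. Let $\bm R^*(\bm q)$ be its rate tuple, and define
\[
\Psi(\bm q)=\int_{\mathbb R}W(\vv^{\bm q}(t))\,dt\ge0 .
\]
The integrand has compact support. Differentiating under the integral gives
\[
\frac{\partial\Psi}{\partial q_k}=\int_{q_k-1}^{q_k}\big(\partial_k\Phi(\vv^{\bm q}(t))-R_k\big)\,dt=R_k^*(\bm q)-R_k,
\]
which is continuous in $\bm q$. For $\zeta>0$, the function $\Psi(\bm q)+\zeta\sqrt{1+\|\bm q\|^2}$ attains its minimum, and there $\|\nabla\Psi\|\le\zeta$. So $\bm R$ lies in the closure of the range of $\bm R^*$.

The curve traced by $\vv^{\bm q}$ is unchanged if all offsets are translated. It is also unchanged if a gap longer than $1$ between consecutive sorted offsets is shortened to $1$. The range of $\bm R^*$ is therefore the image of the compact set $[0,K]^K$. It is closed, and so it contains $\bm R$. \hfill$\blacksquare$

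\section{Proof of Proposition~\ref{prop:track}}\label{app:track}

At a point $\vv=\bm\psi^*(\gamma)$ of the path, the channel $\sG(g_k\gamma/\mu)$ has entropy $\Theta_k(\vv)\le\theta_k(v_k)$. Lemma~\ref{lem:match} and \eqref{eq:Vomega} give
\[
\psi_k^{\rm APP}\le\psi_k^{\rm BP}\le\psi_k^*+\tau .
\]
This also holds for $\gamma<\gamma(\bm1)$, where $\psi_k^*=1$. For $\gamma\ge\sigma^{-2}$, the case $w=0$ of the lemma shows that both decoders have zero MSE.

The rate of a binary code in nats is half the integral of its minimum MSE per bit over the SNR \cite{GSV,BN}. Apply the reverse Fatou lemma as $n\to\infty$, with the uncoded MSE as an integrable bound. This gives the first relation below, and integration by parts in \eqref{eq:rate} gives the second:
\[
R_k\ln2\le g_k\int_0^\infty\psi_k^{\rm APP}\,d\gamma,\qquad
R_k^*\ln2=g_k\int_0^\infty\psi_k^*\,d\gamma .
\]
Since $R_k\ge R_k^*-\delta$ and $\tau\le\delta$, the positive part of $\psi_k^*-\psi_k^{\rm APP}$ has integral $O(\delta)$.

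The function $\psi_k^*$ is Lipschitz with constant $C=(\sigma^2+\bm g^T\bm1)^2/g_k$, and $\psi_k^{\rm APP}$ is nonincreasing. If their difference equals $\zeta>0$ at $\gamma_0$, it is at least $\zeta/2$ on $[\gamma_0,\gamma_0+\zeta/(2C)]$. So $\zeta^2=O(\delta)$, which proves the first claim.

In the auxiliary recursion, put $\gamma^\ell=\gamma(\vv^\ell)$. Every channel seen by DEC $k$ up to round $\ell$ is degraded with respect to $\sG(g_k\gamma^\ell/\mu)$. Hence
\[
v_k^\ell\ge\psi_k^{\rm BP}(\gamma^\ell)\ge\psi_k^*(\gamma^\ell)-O(\sqrt\delta)\qquad\text{for all }k.
\]
By definition, $\bm g^T\vv^\ell=\bm g^T\bm\psi^*(\gamma^\ell)$. All $g_k$ are positive, so $\|\vv^\ell-\bm\psi^*(\gamma^\ell)\|=O(\sqrt\delta)$.

Finally, choose $\ell_0$ and then $N$ so large that the MSE bound in \eqref{eq:tail} is at most $\delta$, and that the true and auxiliary MSEs differ by at most $\delta$ for $\ell\le\ell_0$. The true MSE vector is then within $O(\sqrt\delta)$ of the path up to round $\ell_0$. Afterwards, each coordinate is within $\delta$ of the endpoint $\bm0$. \hfill$\blacksquare$

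\end{document}
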